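\documentclass[10pt,a4paper,prl,twocolumn]{revtex4}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Instability of single-node bright solitons in the nonpolynomial Schr\"{o}dinger equation\\
with algebraically growing defocusing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-dimensional Mu\~{n}oz-Mateo--Delgado (MM-D) equation supports bright
solitons if its self-defocusing nonlinearity grows fast enough with $|x|$.
Numerical work has indicated that the single-node solitons are completely
stable under the algebraic modulation $1+x^{6}$. We prove that they are
unstable, linearly and orbitally, at every chemical potential at which they
exist. The same holds for all profiles $(1+x^{2})^{q}$ with $q>1/2$, and for
the cubic equation with either type of profile. The soliton has a
negative-energy mode, which must be either unstable or embedded in the phonon
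continuum. A comparison argument rules out the second possibility. It needs no
small parameter or genericity assumption, and it leaves no exceptional values
of the norm.
\end{abstract}

\maketitle

\emph{Introduction} - Dilute Bose-Einstein condensates \cite{Anderson} are a
standard laboratory for nonlinear waves, hosting both dark \cite{Burger} and
bright \cite{Bright} solitons. Their nonlinearity can be tuned by the Feshbach
resonance \cite{Inouye}, and a nonuniform control field makes it depend on
position. The resulting models are reviewed in Ref.~\cite{RMP}.

One such model is a self-defocusing (SDF) medium whose strength grows away from
the center. It traps bright solitons without any linear potential \cite{PRE11};
related stationary problems had been solved earlier in bifurcation theory
\cite{Kupper}. In Ref.~\cite{OL11}, the cubic nonlinearity was modulated as
$1+|x|^{\alpha}$, and one-dimensional multipoles were found numerically to become
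stable at $\alpha\sim5$--$6$. Cardoso, Zeng, Avelar, Bazeia and Malomed
\cite{Cardoso} carried the scheme over to the MM-D equation \cite{MMD} for
cigar-shaped condensates. They concluded from computations that the nodeless and
single-node solitons are completely stable for both profiles they considered,
$\cosh^{2}(2x)$ and $1+x^{6}$. For the latter, the modes with two to four nodes
were found to be unstable.

Under algebraic modulation the phonon spectrum has no gap, so an oscillating
node may radiate. The closest rigorous result known to us is that of Pelinovsky
and Kevrekidis \cite{PK}. Under nondegeneracy assumptions, they proved that black
solitons on a nonzero background are destabilized by a weak decaying potential.
More generally, an embedded eigenvalue of negative energy becomes unstable under
a perturbation that satisfies the Fermi golden rule \cite{CPV}. These arguments
do not decide what happens in a given, strongly inhomogeneous medium, where the
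radiation amplitude might vanish and leave an embedded eigenvalue. Such
eigenvalues have recently been excluded for ground states by positivity arguments
\cite{CGP,Kim}. Positivity alone is not sufficient for a state with a node.

In this work we exclude them for the single-node soliton, and deduce that it is
unstable at every norm. This reverses the conclusion of Ref.~\cite{Cardoso} for
the profile $1+x^{6}$. All results are analytical.

\emph{The theoretical model} - We consider the scaled equation
\begin{equation}
i\varphi_{t}=-\tfrac12\varphi_{xx}+f\big(\sigma(x)|\varphi|^{2}\big)\varphi ,
\label{model}
\end{equation}
with $f(\rho)=\sqrt{1+\rho}$ (the MM-D equation) or $f(\rho)=1+\rho$ (the cubic
equation, up to a phase factor). The profile $\sigma$ is smooth, positive, even
and nondecreasing in $|x|$, with
\begin{equation}
\int\frac{dx}{\sigma}<\infty,\qquad
\big|(\ln\sigma)^{(j)}\big|\le\frac{C_{j}}{(1+|x|)^{j}}\quad(j\ge1).
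\label{class}
\end{equation}
Our main examples are
\begin{equation}
\sigma_{\rm I}=(1+x^{2})^{q},\ \ q>\tfrac12;\qquad \sigma_{\rm II}=1+x^{6},
\label{cases}
\end{equation}
called Cases I and II. Case II is Case B of Ref.~\cite{Cardoso}.

For a stationary state $\varphi=\phi(x)e^{-i\mu t}$ with real $\phi$, put
\begin{align}
\rho&=\sigma\phi^{2}, & K&=2(\mu-1), & w&=2[f(\rho)-1],\nonumber\\
V&=w-K, & D&=4\rho f'(\rho).
\end{align}
The stationary equation is then $\phi''=V\phi$. Multiplying it by $\phi$ and
integrating shows that solitons require $\mu>1$. Both $w$ and $D$ increase
strictly with $\rho$, and for both nonlinearities
\begin{equation}
D\ge w\,(1+1/f)\ge w\ge0 .
\label{Dw}
\end{equation}
We also use $g=\sigma^{-1/2}$ and $h=-g''/g=O(x^{-2})$. The function
$v=\phi/g$, for which $\rho=v^{2}$, obeys
\begin{equation}
v''+2(g'/g)v'=(h+V)v .
\label{veq}
\end{equation}

\textbf{Lemma 1.} \emph{For each $\mu>1$ there is a real finite-norm solution
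$\phi$ with exactly one node. It is odd and unique up to sign; we take $\phi>0$
at $x>0$. As $|x|\to\infty$, $V=O(x^{-2})$ and $D=D_{\infty}+O(x^{-2})$, with
$D_{\infty}\ge K$. The function $v$ and all its derivatives are bounded.}

\emph{Proof.} The methods are classical, cf.\ Ref.~\cite{Kupper}. On $x>0$, $Mg$
is a supersolution for large $M$. The function $\epsilon\sin(\pi x/R)$ on $[0,R]$,
continued by zero, is a subsolution if $\pi^{2}/R^{2}<K$ and $\epsilon$ is small.
Hence there is a solution with $\phi(0)=0$ and $0<\phi\le Mg$. Its odd extension
has finite norm.

Now let a finite-norm solution have its only node at $X$, where we may assume
$X\ge0$. It belongs to $H^{1}$, since $V\ge-K$. The functions
$\phi_{\pm}(x)=|\phi(X\pm x)|$, $x\ge0$, solve the stationary equation with
profiles $\sigma_{+}\ge\sigma_{-}$. On a maximal interval where
$\phi_{+}>\phi_{-}$, the Wronskian $\phi_{+}'\phi_{-}-\phi_{+}\phi_{-}'$ would
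start nonnegative and increase strictly. The interval would then be unbounded and
the Wronskian not integrable, which is impossible. Thus
$d=\phi_{-}-\phi_{+}\ge0$. Locally $d''\le Cd$, and $d(0)=d'(0)=0$, so
$d\equiv0$. This gives $\sigma_{+}=\sigma_{-}$, which forces $X=0$. The same
Wronskian argument, applied to two odd solutions, gives uniqueness.

By Eq.~(\ref{veq}), $V\le-h$ at local maxima of $v$ and $V\ge-h$ at local minima.
So $V\to0$ if $v$ is not eventually monotone. If it is eventually monotone, $V$
has a limit. A negative limit would make $\phi$ oscillate. A positive one would
make $\phi$ decay exponentially, giving $v\to0$ and $V\to-K$. Therefore $V\to0$
in all cases, and $v\to v_{\infty}>0$. The difference $d=v-v_{\infty}$ satisfies
$d''+2(g'/g)d'-c(x)d=hv$ with $c\to D_{\infty}\ge K$. The maximum principle, with
barriers $\pm Cx^{-2}$, gives $d=O(x^{-2})$. Bounds on the derivatives of $v$
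follow from Eq.~(\ref{veq}). $\square$

We perturb the soliton as $\varphi=e^{-i\mu t}(\phi+r_{1}+ir_{2})$. To first
order,
\begin{equation}
2\partial_{t}r_{1}=L_{-}r_{2},\qquad 2\partial_{t}r_{2}=-L_{+}r_{1},
\label{lin}
\end{equation}
where $L_{-}=-\partial_{x}^{2}+V$ and $L_{+}=L_{-}+D$. A mode with
$r_{1}=u(x)e^{\lambda t}$ solves
\begin{equation}
L_{-}L_{+}u=Zu,\qquad Z=-4\lambda^{2}.
\label{Z}
\end{equation}
Instability means that there is an eigenvalue $Z\notin[0,\infty)$. The phonon
continuum fills all of $[0,\infty)$.

The argument uses one property of the soliton's shape:
\begin{equation}
\min\{D(x),\tfrac34K\}\ \text{ is nondecreasing for }x\ge0 .
\tag{M}
\end{equation}

\textbf{Theorem.} \emph{Let $\phi$ be the single-node soliton of
Eq.~(\ref{model}), with either nonlinearity. If (M) holds, then:}

(i) \emph{Eq.~(\ref{lin}) has an eigenvalue with ${\rm Re}\,\lambda>0$ and an
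even, exponentially localized eigenfunction.}

(ii) \emph{The soliton is orbitally unstable. There is a solution of
Eq.~(\ref{model}), defined for $t\le0$, such that $e^{i\mu t}\varphi(t)\to\phi$
exponentially in $H^{1}$ as $t\to-\infty$, while
$\inf_{\theta}\|\varphi(0)-e^{i\theta}\phi\|_{L^{2}}>0$.}

\emph{In Cases I and II, (M) holds for every $\mu>1$. For a general profile
(\ref{class}), it holds if $\mu\ge1+2\max h$, or if $\max\{h,0\}$ is
nonincreasing for $x\ge\pi/\sqrt{8(\mu-1)}$.}

\emph{Analytical Results} - We first assume (M) and prove (i) and (ii). Property
(M) is verified afterwards. In Lemmas 2--4, $x$ is rescaled so that $K=1$ and
$V=w-1$.

\textbf{Lemma 2.} \emph{The operator $L_{+}$ is invertible and has exactly one
negative eigenvalue. The operator $L_{-}$ has an even ground state $\psi>0$, with
$L_{-}\psi=-\Lambda\psi$ and $0<\Lambda\le3/4$.}

\emph{Proof.} For real $y\in H^{1}$ with $y(0)=0$,
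\begin{equation}
\int(y'^{2}+Vy^{2})\,dx=\int(y'-y\phi'/\phi)^{2}dx\ge0 .
\label{pos}
\end{equation}
Hence $L_{+}$ is positive on a subspace of codimension one. Its essential
spectrum is $[D_{\infty},\infty)$, so it has at most one nonpositive eigenvalue.

Differentiating the stationary equation gives
$L_{+}\phi'=-2f'(\rho)\sigma'\phi^{3}$. Let $x_{m}$ be the first positive zero of
$\phi'$. The function equal to $\phi'$ on $|x|\le x_{m}$, and to zero elsewhere,
makes the quadratic form of $L_{+}$ nonpositive. It is not an eigenfunction, so
$L_{+}$ has a negative eigenvalue. So does $L_{-}\le L_{+}$, whose essential
spectrum is $[0,\infty)$.

The bound on $\Lambda$ is a form of the Ashbaugh--Benguria inequality for the
ratio of the first two eigenvalues \cite{AB}, and we derive it directly. For
$x>0$, define $\theta\in(0,\pi)$ by $\cot\theta=\phi'/\phi$, so that
$\theta'=1-w\sin^{2}\theta$. The bounded function $F=-\frac12\tan(\theta/2)$ has
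$F(0)=0$ and
\begin{equation}
F'+F^{2}=-\tfrac14+w\sin^{2}(\theta/2)\le V+\tfrac34 .
\end{equation}
Expanding $\int_{0}^{\infty}(\psi'-F\psi)^{2}dx\ge0$ gives $\Lambda\le3/4$.
$\square$

\textbf{Lemma 3.} \emph{Let $x_{0}=\pi/\sqrt7$. There is a function $y>0$ on
$(x_{0},\infty)$, bounded together with $y'$, such that}
\begin{equation}
y''\le(V+D-\tfrac34)\,y .
\label{super}
\end{equation}
\emph{It is smooth except possibly at one point, where $y'$ jumps downward.}

\emph{Proof.} Let $x_{*}$ be the first point at which $D=3/4$. By (M), $w$ is
nondecreasing on $[0,x_{*}]$, and $D\ge3/4$ beyond $x_{*}$. If $x_{*}\le x_{0}$,
take $y=\phi$. Otherwise take
\begin{equation}
y=G\phi,\qquad G=1-\frac{x_{0}}{\min\{x,x_{*}\}} .
\end{equation}
Inequality (\ref{super}) is clear for $x>x_{*}$, and $y'$ jumps downward at
$x_{*}$. For $x_{0}<x<x_{*}$, since $D\ge w$, it suffices to show that
\begin{equation}
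G''+2(\phi'/\phi)G'\le(w-\tfrac34)\,G .
\label{G}
\end{equation}

Fix such an $x$, and put $k=\sqrt{1-w(x)}\in[\frac12,1]$ and $\tau=kx$. As
$V\le-k^{2}$ on $[0,x]$, Sturm comparison gives $\tau<\pi$ and
$\phi'/\phi\le k\cot\tau$ at $x$. With $s=1/(2k)\in[\frac12,1]$, inequality
(\ref{G}) therefore follows from
\begin{equation}
\frac{1-\tau\cot\tau}{\tau^{2}}\ge(1-s^{2})
\Big(\frac{\sqrt7\,s\tau}{\pi}-\frac12\Big).
\label{elem}
\end{equation}

Since $\tau<\pi$, the right-hand side of Eq.~(\ref{elem}) is at most
$(\tau/\pi)(1-s^{2})(\sqrt7s-\frac12)$. This cubic in $s$ has its maximum at
$s=(1+\sqrt{85})/(6\sqrt7)$, where it is less than $0.705$. So the right-hand
side is below $0.225\tau$. The left-hand side equals
\begin{equation}
\sum_{j\ge1}\frac{2}{j^{2}\pi^{2}-\tau^{2}}\ge
\frac{2}{\pi^{2}-\tau^{2}}+\frac13-\frac{2}{\pi^{2}} .
\end{equation}
The last expression is convex, so it lies above its tangent at $\tau=2$, which
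exceeds $0.232\tau$. $\square$

The next lemma is the central step.

\textbf{Lemma 4.} \emph{Equation (\ref{Z}) has no nonzero even solution in
$H^{4}$ with $Z=\Omega^{2}$, $\Omega>0$.}

\emph{Proof.} Suppose that $u$ is such a solution. We may take it real. With
$p=-L_{+}u/\Omega^{2}$,
\begin{equation}
u''=(V+D)u+\Omega^{2}p,\qquad p''=Vp+u,
\label{sys}
\end{equation}
and $u'(0)=p'(0)=0$.

\emph{Step 1: positivity.} The coefficients in Eq.~(\ref{sys}) differ from their
limits by integrable terms. The limiting system has exponents $\pm\kappa$ and
$\pm i\Omega/\kappa$, where
$\kappa^{2}=D_{\infty}/2+(D_{\infty}^{2}/4+\Omega^{2})^{1/2}>1$. By Levinson's
theorem \cite{CL}, there is a basis of solutions asymptotic to these four
exponentials. Hence, after normalization,
\begin{equation}
u\sim\kappa^{2}e^{-\kappa x},\qquad p\sim e^{-\kappa x}\qquad(x\to+\infty),
\label{asym}
\end{equation}
and likewise for the derivatives. Integrating from infinity, as is done for
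ground states in Ref.~\cite{CGP}, gives
\begin{align}
\phi^{2}(p/\phi)'&=-\int_{x}^{\infty}u\phi\,dx',\nonumber\\
\phi^{2}(u/\phi)'&=-\int_{x}^{\infty}(Du+\Omega^{2}p)\phi\,dx'.
\end{align}
Thus $u/\phi$ and $p/\phi$ increase as one moves inward, for as long as $u$ and
$p$ are positive. Consequently $u,p>0$ for all $x>0$.

\emph{Step 2: the frequency.} Multiply both equations (\ref{sys}) by $\psi$ and
integrate over $x>0$. The second gives $\int u\psi=\Lambda\int p\psi$. The first
then becomes
\begin{equation}
\int_{0}^{\infty}\big(D-\Lambda+\Omega^{2}/\Lambda\big)u\psi\,dx=0 .
\label{mean}
\end{equation}
In particular, $\Omega<\Lambda\le3/4$.

\emph{Step 3: one function, two equations.} For $\alpha\in[\Omega,\Lambda]$,
define
\begin{equation}
\beta=\Omega^{2}/\alpha,\qquad D_{*}=\alpha-\beta,\qquad Y=u-\alpha p .
\end{equation}
Then $0<\beta<3/4$ and $0\le D_{*}<3/4$. By Eq.~(\ref{sys}), $Y$ satisfies both
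\begin{align}
Y''&=(V-\beta)Y+(D-D_{*})u, \label{Y1}\\
Y''&=(V+D-\alpha)Y+\alpha(D-D_{*})p. \label{Y2}
\end{align}

Let $\chi$ solve $\chi''=(V-\beta)\chi$ with $\chi(0)=1$ and $\chi'(0)=0$. Since
$V\to0$, it has a first positive zero $z$, which depends continuously on
$\alpha$. Since $V-\beta>-7/4$, we have $z>x_{0}$. We claim that $\alpha$ can be
chosen so that
\begin{equation}
D(z)\ge D_{*},\qquad \int_{0}^{z}(D-D_{*})u\chi\,dx\le0 .
\label{choice}
\end{equation}

Suppose first that $D(z)\ge D_{*}$ at $\alpha=\Lambda$, and keep this value of
$\alpha$. By (M), $D-D_{*}$ changes sign only once, from negative to positive.
Equation (\ref{mean}) then shows that $I(x)=\int_{0}^{x}(D-D_{*})u\psi\,dx'$ is
nonpositive. The ratio $\chi/\psi$ decreases to zero on $[0,z]$, because
$(\chi'\psi-\chi\psi')'=-(\beta+\Lambda)\chi\psi$. So the integral in
Eq.~(\ref{choice}) equals $-\int_{0}^{z}I\,(\chi/\psi)'dx\le0$.

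Otherwise, $D(z)-D_{*}$ is negative at $\alpha=\Lambda$. It is positive at
$\alpha=\Omega$, where $D_{*}=0$, so it vanishes at some intermediate $\alpha$.
For that value, (M) gives $D\le D_{*}$ on $[0,z]$. This proves the claim.

\emph{Step 4: the contradiction.} Multiplying Eq.~(\ref{Y1}) by $\chi$ and
integrating gives
\begin{equation}
Y(z)\,|\chi'(z)|=\int_{0}^{z}(D-D_{*})u\chi\,dx\le0 .
\end{equation}
On the other hand, $Y>0$ at large $x$, by Eq.~(\ref{asym}) and
$\kappa^{2}>\alpha$. Hence $Y$ has a last zero $z_{1}\ge z>x_{0}$.

By (M) and Eq.~(\ref{choice}), $D\ge D_{*}$ for $x\ge z_{1}$. Take $y$ from Lemma
3 and put $W=Y'y-Yy'$. For $x>z_{1}$, Eqs.~(\ref{super}) and (\ref{Y2}) give
\begin{equation}
W'\ge(\tfrac34-\alpha)Yy+\alpha(D-D_{*})py\ge0 ,
\end{equation}
and $W'>0$ at large $x$. A downward jump of $y'$ only increases $W$. But
$W(z_{1})=Y'(z_{1})y(z_{1})\ge0$ and $W(\infty)=0$, which is a contradiction.
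$\square$

\emph{Proof of (i).} We follow the Pontryagin-space approach of
Refs.~\cite{PK,CP}. Equip the even complex functions in $H^{1}$ with the form
$[u_{1},u_{2}]=\langle L_{+}u_{1},u_{2}\rangle$. By Lemma 2, this is a Pontryagin
space with exactly one negative square; the lowest eigenfunction of $L_{+}$ is
even. Pontryagin's theorem \cite{Pont} states that every bounded self-adjoint
operator on such a space has an eigenvector $u$ with $[u,u]\le0$.

The operator $L_{-}L_{+}-\partial_{x}^{4}$ is of second order, and its
coefficients are bounded with all their derivatives. Therefore
$T=(L_{-}L_{+}+R)^{-1}:H^{1}\to H^{5}$ exists for large real $R$. It is
self-adjoint in our space, because
$[L_{-}L_{+}u_{1},u_{2}]=\langle L_{-}L_{+}u_{1},L_{+}u_{2}\rangle$ is Hermitian.
An eigenvector of $T$ is an even solution $u\in H^{5}$ of Eq.~(\ref{Z}).

Lemma 4 excludes $Z>0$. If $Z=0$, then $L_{+}u$ is an even element of the kernel
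of $L_{-}$. That kernel is spanned by the odd function $\phi$, so $L_{+}u=0$ and
$u=0$. Hence $Z\notin[0,\infty)$, and one root of $4\lambda^{2}=-Z$ has
${\rm Re}\,\lambda>0$. For such $Z$, the limiting system has no imaginary spatial
exponents, so the eigenfunction and its derivatives decay exponentially.
$\square$

Every unstable eigenfunction is even. Indeed, for an odd solution of
Eq.~(\ref{Z}), Eq.~(\ref{pos}) gives $[u,u]>0$ and
$Z[u,u]=\langle L_{-}L_{+}u,L_{+}u\rangle\ge0$, so $Z\ge0$.

\emph{Proof of (ii).} We adapt the approximation scheme of Refs.~\cite{Grenier,DM}
to the unbounded coefficient $\sigma$. Choose an integer $m$ with
$1/g\le C(1+|x|)^{m}$. Let $\Sigma$ be the space with norm
\begin{equation}
\|r\|=\sum_{i+j\le2m+2}\|(1+|x|)^{i}\partial_{x}^{j}r\|_{L^{2}} .
\end{equation}
The exact equation for $r=(r_{1},r_{2})$ is
\begin{equation}
r_{t}=Ar+N(r),\qquad N(r)=g\,Q(v,r/g),
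\label{nl}
\end{equation}
where $A$ is the linear operator in Eq.~(\ref{lin}). The function $Q$ is smooth
and vanishes to second order in its second argument.

For $j\le m+1$, $\|\partial_{x}^{j}(r/g)\|_{\infty}\le C\|r\|$. In each term of
Leibniz's formula for $N$, we attach the factor $g$ and the weight to the copy of
$r/g$ that has the most derivatives. The other copies have at most $m+1$
derivatives and are bounded uniformly. Thus $N$ is a smooth map of $\Sigma$ into
itself, with $N(0)=N'(0)=0$.

On $\Sigma$, the operator $A$ is a bounded perturbation of the generator of the
free Schr\"{o}dinger group. Hence $\|e^{tA}\|\le Ce^{\Gamma t}$ for $t\ge0$, with
some $\Gamma$. It is also a relatively compact perturbation of its
constant-coefficient limit, whose spectrum is imaginary. So its spectrum off the
imaginary axis consists of eigenvalues. By (i), we can choose an eigenvalue
$\lambda$ whose real part $\gamma>0$ exceeds half the supremum of all their real
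parts. Let $\xi$ be its eigenfunction, taken real if $\lambda$ is real.

For $j+l\ge2$, the operator $j\lambda+l\bar\lambda-A$ is invertible. We may
therefore solve Eq.~(\ref{nl}) order by order to obtain a real function
\begin{equation}
r^{(J)}={\rm Re}(e^{\lambda t}\xi)+\sum_{2\le j+l\le J}
e^{(j\lambda+l\bar\lambda)t}\xi_{jl}.
\end{equation}
Its residual $E=Ar^{(J)}+N(r^{(J)})-r^{(J)}_{t}$ is $O(e^{(J+1)\gamma t})$ in
$\Sigma$ as $t\to-\infty$. Fix $J$ with $(J+1)\gamma>\Gamma$. The equation
\begin{equation}
d=\int_{-\infty}^{t}e^{(t-t')A}\big[N(r^{(J)}+d)-N(r^{(J)})+E\big]dt'
\end{equation}
is then solved by contraction in the norm
$\sup_{t\le-t_{0}}e^{-(J+1)\gamma t}\|d(t)\|$, for large $t_{0}$.

This gives an exact solution
$r={\rm Re}(e^{\lambda t}\xi)+O(e^{2\gamma t})$. Since $\xi$ is even, the even
part of $r$ has $L^{2}$ norm at least $ce^{\gamma t}$ at large negative $t$. All
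the functions $e^{i\theta}\phi$ are odd, so the solution is at least this far
from them. A shift in time and phase completes the proof. $\square$

It remains to verify (M), for which we return to the original units. Call a
maximal interval $(x_{1},x_{2})\subset(0,\infty)$ on which $v'<0$ a \emph{dip}.
If $x_{2}$ is finite, then $v'$ vanishes at both ends and
$v''(x_{1})\le0\le v''(x_{2})$. Equation (\ref{veq}) gives
\begin{equation}
h(x_{1})\le-V(x_{1})<-V(x_{2})\le h(x_{2}).
\label{dip}
\end{equation}

If (M) fails, some dip reaches values $D<3K/4$. Its endpoint $x_{2}$ is finite,
since $D_{\infty}\ge K$. By Eq.~(\ref{Dw}), $-V(x_{2})>K/4$. Also
$\phi'(x_{1})=g'v\le0$, and Sturm comparison with $V\ge-K$ bounds $x_{1}$ from
below. A failure of (M) thus requires
\begin{equation}
h(x_{2})>\max\{h(x_{1}),K/4\},\quad
x_{2}>x_{1}\ge\frac{\pi}{2\sqrt K}.
\label{fail}
\end{equation}
This proves the two general criteria in the Theorem.

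\emph{Case I}) For $\sigma_{\rm I}$,
\begin{equation}
h=q\,\frac{1-(q+1)x^{2}}{(1+x^{2})^{2}} .
\end{equation}
The positive part of $h$ is nonincreasing for all $x\ge0$. Conditions
(\ref{fail}) cannot hold, so (M) is true for every $\mu>1$.

\emph{Case II}) For $\sigma_{\rm II}$,
\begin{equation}
h=\frac{3x^{4}(5-4x^{6})}{(1+x^{6})^{2}} .
\end{equation}
This function increases up to the point where $x^{6}=5-\sqrt{45/2}$. There
$x<0.8$ and $h<3.05$. Beyond that point, $\max\{h,0\}$ is nonincreasing. Suppose
that (M) fails. By Eq.~(\ref{fail}), the offending dip has $x_{1}<0.8$.
Moreover, $w>K-3.05$ throughout every dip. This follows from Eq.~(\ref{dip}) for
a bounded dip, and from $V>0$ for an unbounded one.

First let $K\ge7$. At $x_{2}$ we have $f=1+w/2>2.975$. Then Eq.~(\ref{Dw}) gives
\begin{equation}
D(x_{2})\ge w+2-2/f>K-1.73>\tfrac34K,
\end{equation}
contrary to the choice of the dip.

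Now let $K<7$, and put $b=\inf\{x>0:v'(x)<0\}<0.8$. The function $v$ is
nondecreasing on $[0,b]$, with $v'(b)=0$, $v''(b)\le0$ and $w(b)\ge K-3.05$. By
Eq.~(\ref{veq}), $V\le V(b)\le-h(b)<0$ on $[0,b]$, so $\phi$ is concave there.
Also $\phi'(b)=-\ell(b)\phi(b)$, where $\ell(x)=3x^{5}/(1+x^{6})$. All integrals
below are over $[0,b]$. The stationary equation gives
\begin{equation}
K\int\phi^{2}=\int\phi'^{2}+\ell(b)\phi^{2}(b)+\int w\phi^{2}.
\label{ray}
\end{equation}

Take $k=2.27$. Both $-k\cot kx$ and $\ell(x)$ increase on $(0,0.8]$. The first is
negative for $x\le0.69$. It is below $0.31<\ell(0.69)$ for $x\le0.75$, and below
$0.57<\ell(0.75)$ for $x\le0.8$. Hence $-k\cot kb\le\ell(b)$. Expanding
$\int(\phi'-k\phi\cot kx)^{2}\ge0$ then shows that
\begin{equation}
\int\phi'^{2}+\ell(b)\phi^{2}(b)\ge k^{2}\int\phi^{2}.
\label{robin}
\end{equation}

Let $\phi_{m}$ be the maximum of $\phi$ on $[0,b]$. Since $w$ is a concave
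function of $\rho$ that vanishes at $\rho=0$, and $1\le\sigma\le1.263$ on
$[0,b]$,
\begin{equation}
w\ge w(b)\frac{\rho}{\rho(b)}\ge\frac{w(b)\,\phi^{2}}{1.263\,\phi_{m}^{2}} .
\end{equation}
Concavity of $\phi$ implies $\int\phi^{4}\ge\frac35\phi_{m}^{2}\int\phi^{2}$. To
see this, let $n(\eta)$ be the length of the set $\{\phi>\eta\phi_{m}\}$ in
$[0,b]$. It is concave in $\eta$, so $n(\eta)/(1-\eta)$ is nondecreasing. The
function $(4\eta^{3}-\frac65\eta)(1-\eta)$ has zero integral over $[0,1]$ and
changes sign once, from negative to positive. Therefore
$\int_{0}^{1}(4\eta^{3}-\frac65\eta)\,n\,d\eta\ge0$, which is the stated
inequality.

Thus $\int w\phi^{2}\ge0.475\,w(b)\int\phi^{2}$. Equations (\ref{ray}) and
(\ref{robin}) now give
\begin{equation}
K\ge5.15+0.475\,(K-3.05),
\end{equation}
which implies $K>7$, a contradiction. So (M) holds for every $\mu>1$ in Case II,
and the Theorem is proved. $\square$

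\emph{Conclusion} - The single-node bright soliton of the MM-D equation with the
modulation $1+x^{6}$ is linearly and orbitally unstable along its entire branch.
The same is true for every profile $(1+x^{2})^{q}$ that supports finite-norm
solitons, and for the cubic equation with these profiles. In particular, the
cubic dipole is not stabilized at $\alpha=6$ in the model of Ref.~\cite{OL11}.
The instability belongs to the even sector, which displaces the node. By
contrast, a nodeless soliton has $L_{-}\ge0$ and $L_{+}>0$, so it is spectrally
stable, in agreement with Ref.~\cite{Cardoso}.

The proof gives no lower bound on the growth rate, and the soliton may well be
long-lived. A small rate could explain why the instability was not seen in
Ref.~\cite{Cardoso}, especially as a finite computational domain replaces the
phonon continuum by discrete levels. The Theorem says nothing about the
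exponential profile $\cosh^{2}(2x)$, for which the phonon spectrum has a gap.

It would be of interest to compute the growth rate, to remove condition (M) for
general monotone profiles, and to extend the argument to solitons with several
nodes and to vortices in two dimensions.

\end{document}
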